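# Hierarchical polar-spline de Rham complexes: a sharp exactness criterion and uniform stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabanas, Toshniwal and Vázquez proved that the hierarchical polar-spline de Rham complex is exact under a sufficient "shortest chain" condition. We compute its cohomology without that condition and under a weaker hypothesis on the refinement domains. The number of spurious harmonic forms equals the number of occurrences of one local mesh pattern, which we call a neck.

If each level is quasi-uniform, every exact complex in this class has commuting projections with uniformly bounded graph norms, and its Maxwell spectrum converges correctly. The bounds do not depend on the number of levels, and no grading between levels is needed. The same results hold for hierarchical B-splines on a square. On the disk, uniformly $L^2$-bounded commuting projections do not exist, even with only two active levels.

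## 1. Known results and what is new

Evans, Scott, Shepherd, Thomas and Vázquez [ESSTV] introduced hierarchical B-spline complexes. They gave a necessary and sufficient exactness condition, which is a global comparison of cohomology groups, and local sufficient conditions in two dimensions. They studied stability numerically.

Shepherd and Toshniwal [ST] proved exactness in every dimension under two hypotheses:

* each refinement domain is a union of supports of coarse 0-forms;
* any two deactivated 0-forms with a large enough overlap are joined by a shortest chain of deactivated 0-forms.

The refinement schemes in [CSTV, DGT] and the recent BGG complexes of [CT] rest on this condition.

Polar-spline complexes are due to Toshniwal and Hughes [TH]. Commuting projections without local refinement are constructed in [GPC, R]. The main theorem of [CTV] states that the hierarchical polar complex is exact under the two hypotheses above, which are its Assumptions 2 and 3. That theorem gives no converse and no estimates. Even without a pole, the existence of bounded commuting projections for hierarchical complexes is stated as an open problem in [CSTV, §2.2].

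We prove the following.

* Theorem 1 replaces the sufficient condition by a local necessary and sufficient one, and counts the spurious harmonic forms.
* Theorem 2 shows that exactness implies uniform stability. It settles the problem of [CSTV] in two dimensions, for the graph norms, on both the square and the disk.
* Theorem 3 shows that on the disk the graph norms cannot be replaced by $L^2$ norms.

## 2. Setting and theorems

### Splines

A knot sequence $(t_i)$ of degree $p\ge1$ has interior multiplicities at most $p$. It is either 1-periodic or a finite sequence in $[0,1]$. In the finite case each endpoint has multiplicity $p+1$ (a *free* end), $p$ (an *essential* end), or $p-1\ge1$ (a *pole*). Knots are always counted with multiplicity.

Let $B_i$ be the B-spline with knots $t_i,\dots,t_{i+p+1}$. If $t_i<t_{i+p}$, let $D_i$ be the B-spline with knots $t_i,\dots,t_{i+p}$, scaled to have integral 1. Then
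$$B_i'=D_i-D_{i+1},\tag{1}$$
where one term is absent at a free end.

At each level $\ell$ we have one knot sequence in $x$ and one in $y$. The breakpoints and spline spaces are nested from level to level. The *B-spline forms* of level $\ell$ are
$$B_i(x)B_j(y);\qquad D_i(x)B_j(y)\,dx,\quad B_i(x)D_j(y)\,dy;\qquad D_i(x)D_j(y)\,dx\wedge dy .$$
They span a complex $Z_\ell$. We write $Z_\ell(U)$ for the span of those supported in $U$. Supports and cells are closed. In a periodic direction, intervals and rectangles are taken in the universal cover and counted modulo the period, and B-splines are periodized.

We treat two geometries. In both, a map $F$ parametrizes a Lipschitz domain $G$. The ends other than a pole are either all free (the *natural case*) or all essential (the *essential case*).

**Square.** The parameter domain is $\Omega_0=[0,1]^2$, there is no pole, and $F$ is bi-Lipschitz. We set $E_\ell=0$.

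**Disk.** Here $\Omega_0=(\mathbb R/\mathbb Z)\times[0,1]$, the end $y=0$ is a pole, and the $B_i$ are $C^1$ of degree at least 2. The level-0 spline map $F$ collapses $y=0$ to a point, is otherwise injective, and satisfies $|\det\nabla F|\ge cy$ with $c>0$. The curve $\gamma=\partial_yF(\cdot,0)$ is not straight on any knot span. The standard map in [CTV] has these properties.

Let $b_1,b_2$ be the first two B-splines of the open radial knot vector of level $\ell$. These are the two omitted by our convention at a pole. The polar basis of [TH, CTV] consists of the B-spline forms above together with bases of
$$E^0_\ell=\operatorname{span}\{b_1+b_2,\ \gamma_1b_2,\ \gamma_2b_2\},\qquad E^1_\ell=\operatorname{span}\{\gamma_i'b_2\,dx-\gamma_ib_1'\,dy:\ i=1,2\}.$$
We set $E^2_\ell=0$. Every nonzero element of $E^k_\ell$ has as its support the ring $R_\ell=(\mathbb R/\mathbb Z)\times\operatorname{supp}b_2$. The function $-(b_1+b_2)'$ is the first radial $D_i$, and it has the same support as $b_2$.

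### Hierarchies and necks

A *hierarchy* is a sequence $\Omega_0\supset\dots\supset\Omega_L\supset\Omega_{L+1}=\emptyset$ in which $\Omega_{\ell+1}$ is a union of level-$\ell$ cells. A basis form of level $\ell$ is *active* if its support lies in $\Omega_\ell$ but not in $\Omega_{\ell+1}$. The active $k$-forms span $W^k$. For the disk in the natural case, $W$ is the complex of [CTV].

Except in Section 9, we assume:

> **(S)** Each $\Omega_{\ell+1}$ is a union of supports of level-$\ell$ B-spline 2-forms.

Every basis 0-form has a support of this kind, so (S) is weaker than Assumption 2 of [CTV].

An *$\ell$-window* is the support of a level-$\ell$ spline $D_i$. A closed interval, possibly a point, is *$\ell$-long* if it contains an $\ell$-window. Otherwise it is *$\ell$-short*.

A *corner block* of level $\ell$ is a rectangle of $(a+2)\times(b+2)$ level-$\ell$ cells, with $a,b\ge0$, all of which lie in $\Omega_{\ell+1}$ except for exactly two diagonally opposite corner cells. Its *core* $I\times J$ is the closed, possibly degenerate, rectangle inside its outer layer of cells. In this example $a=2$ and $b=1$:

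```
. # # #        .  cell not in the refinement domain
# c c #        c  cell of the core
# # # .
```

**Definition.** A corner block of level $\ell$ is a *neck* if $I$ and $J$ are both $\ell$-short and at least one of them is $(\ell+1)$-long. We write $N$ for the total number of necks over all levels.

For simple knots, degree $p$ in both directions and dyadic refinement, the condition reads
$$p/2\le\max(a,b)<p.\tag{2}$$

### Results

**Theorem 1.** Assume (S). For the disk and the square, with arbitrary nested knots and degrees,
$$\dim H^1(W)=N.$$
Moreover $(\dim H^0(W),\dim H^2(W))$ equals $(1,0)$ in the natural case and $(0,1)$ in the essential case. Thus $W$ has the cohomology of the continuous complex if and only if there is no neck.

For example, in the setting of (2), refine two interior 0-form supports whose indices differ by $(1,1)$. The chain condition fails. The only corner block has $a=b=p$, so the complex is nevertheless exact.

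For the estimates we fix an infinite sequence of levels satisfying:

> **(Q)** The degrees do not depend on $\ell$. For some $q\in(0,1)$ and $\kappa\ge1$, all level-$\ell$ knot spans have length in $[h_\ell/\kappa,\kappa h_\ell]$, where $h_\ell=q^\ell$.

Repeated bisection of any initial mesh satisfies (Q). The condition does not restrict the hierarchy, so adjacent active cells may differ by arbitrarily many levels. Constants $C,c>0$, and those implicit in $\simeq$, depend only on $F$, the level-0 knots, the degrees, $q$ and $\kappa$.

We identify forms with their push-forwards to $G$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(G)$. Let $V^k=H\Lambda^k(G)$, with zero traces in the essential case, carry the graph norm $(\|u\|^2+\|du\|^2)^{1/2}$. All our spline spaces lie in $V^k$; for the disk see [TH].

**Theorem 2.** Assume (S) and (Q). The following hold for the disk and the square.

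**(a)** There are linear maps $K_\ell:dW^1\to Z^1_\ell(\Omega_\ell)\subset W^1$ such that $K=\sum_{\ell=0}^LK_\ell$ satisfies
$$dKf=f,\qquad \|K_\ell f\|\le Ch_\ell\|f\|.$$
In particular $\|K\|\le C$. So the discrete Poincaré inequality holds uniformly, whether or not there are necks.

**(b)** If $N=0$, there are projections $\Pi^k:V^k\to W^k$ that commute with $d$ and are bounded by $C$ in the graph norms. If $N>0$, there are no commuting projections.

**(c)** Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of the Maxwell problem $(du,dv)=\lambda(u,v)$ on $V^1$. Let $\lambda_i(W)$ be the positive eigenvalues on $W^1$. Both lists include multiplicities. For each $i$, we have $\lambda_i(W)\to\lambda_i$ as $m\to\infty$, uniformly over all hierarchies satisfying (S) and $\Omega_m=\Omega_0$. The eigenspaces converge as well.

Part (b) supplies the hypothesis under which [AFW, §3] proves stability and error estimates for the mixed Hodge–Laplace problems.

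**Theorem 3.** Consider the disk with uniform simple knots and dyadic refinement. For every large $L$ there is a hierarchy with $N=0$, $\Omega_{L-1}=\Omega_0$, and $\Omega_L$ a union of two disjoint 0-form supports, with the following property. There is a nonzero $u\in V^1$ such that all commuting projections onto $W$ satisfy $\|\Pi^1u\|\ge c\,2^L\|u\|$.

## 3. Preliminaries

We use standard facts about B-splines [dB]. They are locally linearly independent, so $Z_\ell(U)$ is a subcomplex of $Z_{\ell+1}(U)$. A level-$\ell$ spline $D_i$ is a nonnegative combination of the level-$(\ell+1)$ splines $D_j$ supported in its support. Integration shows that the combination is convex. In particular, $\ell$-long intervals are $(\ell+1)$-long.

Two further facts will be used repeatedly.

**(A)** If $j\ge\ell$, the interior of the support of a level-$j$ spline $B_i$ or $D_i$ contains no $\ell$-window. Indeed, with $p$ the level-$j$ degree, this interior contains at most $p$ level-$j$ knots. It therefore contains no $j$-window.

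**(B)** The level-$\ell$ B-spline 2-forms supported in a rectangle $U$ are the vertices of a rectangular grid graph. By (1), adjacent vertices $\beta,\beta'$ satisfy $\beta-\beta'=\pm de$ for a B-spline 1-form $e$ supported in $U$. This graph is dual to the Greville grid used in [ESSTV].

**Lemma 4.** We have $W^k=E_0^k\oplus\sum_\ell Z^k_\ell(\Omega_\ell)$. The active B-spline forms are a basis of the second summand, and $W$ is a complex.

*Proof.* The statement about the basis is the usual property of hierarchical B-splines [GJS]. It remains to treat the polar forms on the disk.

The radial side of $R_\ell$ is the first $\ell$-window, so $R_{\ell+1}\subset R_\ell$. Every $\ell$-window starting at $0$ contains the first one. Hence (S) gives
$$R_{\ell+1}\subset\Omega_{\ell+1}\iff R_\ell\subset\Omega_{\ell+1}.$$
Let $j$ be the largest level with $R_j\subset\Omega_j$. Then the basis of $E_\ell$ is active exactly when $\ell=j$, and $R_\ell\subset\Omega_{\ell+1}$ for all $\ell<j$.

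Divide the generators of $E_\ell$ that involve $\gamma$ by $b_2'(0)=-b_1'(0)$. The generators then have the expansions
$$1+O(y^2),\qquad \gamma_iy+O(y^2),\qquad(\gamma_i'y+O(y^2))\,dx+(\gamma_i+O(y))\,dy .$$
The leading terms are linearly independent and do not depend on $\ell$. Their vanishing is exactly the condition at the pole that defines $Z_\ell$. So the sum in the lemma is direct, and corresponding generators of levels $\ell$ and $\ell+1$ differ by an element of $Z_{\ell+1}(R_\ell)$. We may therefore replace $E_j$ by $E_0$.

Finally, put $D=-(b_1+b_2)'$. Then $d(b_1+b_2)=-D\,dy$, and the original generators of $E^1_\ell$ equal $d(\gamma_ib_2)+\gamma_iD\,dy$. Thus
$$dE^0_\ell\subset E^1_\ell+Z^1_\ell(R_\ell),\qquad dE^1_\ell\subset dZ^1_\ell(R_\ell),\tag{3}$$
and $W$ is a complex. ∎

## 4. Walls and parents

Fix $\ell$ and put $\Omega=\Omega_{\ell+1}$. A *row* is a level-$\ell$ knot span in $y$. Let $I$ be an $\ell$-short interval consisting of one or more level-$\ell$ spans in $x$.

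Call a row $r$ *full* if $I\times r\subset\Omega$. A full row has a *left wall* if the cell immediately to the left of $I\times r$ is not in $\Omega$ or does not exist. Right walls are defined in the same way.

**Lemma 5.** If $r$ has a left wall, there are $\ell$-windows $I'\supset I$ and $J'\supset r$ with $I'\times J'\subset\Omega$, such that every row of $J'$ is full and has no right wall. In particular, no row has both walls. The same holds with left and right, or $x$ and $y$, exchanged.

*Proof.* By (S), the leftmost cell of $I\times r$ lies in a product $I'\times J'\subset\Omega$ of $\ell$-windows. The wall forces $I'$ and $I$ to have the same left endpoint. Since $I$ is short, $I'$ extends strictly beyond its right endpoint. ∎

Write $S_\beta$ for the support of a B-spline 2-form $\beta$.

**Lemma 6.** Let $\beta$ be a B-spline 2-form of level $\ell+1$ with $S_\beta\subset\Omega$. There are a level-$\ell$ B-spline 2-form $\pi\beta$ supported in $\Omega$, and a form $v_\beta\in Z^1_{\ell+1}(\Omega)$, such that
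$$dv_\beta=\beta-\pi\beta .$$
Under (Q), $v_\beta$ is a combination of at most $C$ B-spline 1-forms with coefficients bounded by $C$. Their supports and $S_{\pi\beta}$ lie within distance $Ch_\ell$ of $S_\beta$.

We call $\pi\beta$ the *parent* of $\beta$. Its support need not contain $S_\beta$.

*Proof.* Start with the smallest rectangle $I\times J$ of level-$\ell$ cells that contains $S_\beta$. It lies in $\Omega$. As long as one of $I,J$ is $\ell$-short and can be extended by one span while the rectangle stays in $\Omega$, extend it. A short interval contains at most $p$ knots, so each side is extended at most $p$ times.

If both sides end up long, put $U=I\times J$ and choose $\pi\beta$ supported in $U$.

Otherwise suppose, by symmetry, that $I$ is short. It cannot be extended to the left, so some row of $J$ has a left wall. Take $I',J'$ from Lemma 5. Choose $\pi\beta$ with support $I'\times J'$, and put $U=I\times(J\cup J')$.

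In both cases $U$ is a rectangle with $S_\beta\subset U\subset\Omega$, and $U\cap S_{\pi\beta}$ supports a B-spline 2-form $\beta'$ of level $\ell+1$. In the second case this is because $I$ and $J'$ are $(\ell+1)$-long.

By (B), a grid path in $U$ joins $\beta$ to $\beta'$. Grid paths in $S_{\pi\beta}$ join $\beta'$ to every level-$(\ell+1)$ B-spline 2-form $\alpha$ supported there. So each $\beta-\alpha$ is the derivative of a signed sum of B-spline 1-forms supported in $U\cup S_{\pi\beta}$. The form $\pi\beta$ is a convex combination of these $\alpha$. Let $v_\beta$ be the same combination of the signed sums.

Under (Q), the set $U\cup S_{\pi\beta}$ has diameter at most $Ch_\ell$, and the paths can be chosen of length at most $C$. ∎

## 5. Proof of Theorem 1

For a complex $Y$, put $\chi(Y)=\dim Y^0-\dim Y^1+\dim Y^2$. We keep the notation $\Omega=\Omega_{\ell+1}$.

**Lemma 7.** The number of necks of level $\ell$ equals $\chi(Z_\ell(\Omega))-\chi(Z_{\ell+1}(\Omega))$.

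*Proof.* Put $\epsilon(D_i)=1$ and $\epsilon(B_i)=-1$. For $i,j\in\{\ell,\ell+1\}$ define
$$\chi_{i,j}=\sum\epsilon(\tau)\epsilon(\sigma).$$
The sum runs over the level-$i$ splines $\tau$ in $x$ and the level-$j$ splines $\sigma$ in $y$, of either type, with $\operatorname{supp}\tau\times\operatorname{supp}\sigma\subset\Omega$. Then $\chi_{i,i}=\chi(Z_i(\Omega))$.

Call an interval made of level-$\ell$ spans *critical* if it is $\ell$-short and $(\ell+1)$-long. We shall prove
$$\chi_{\ell,j}-\chi_{\ell+1,j}=\#\{\text{corner blocks with }I\text{ critical and }J\text{ a }j\text{-short interval}\}.\tag{4}$$

*Step 1: reduction to critical intervals.* A *run* of $\sigma$ is a maximal interval $I$ made of level-$\ell$ spans with $I\times\operatorname{supp}\sigma\subset\Omega$. Each $\tau$ paired with $\sigma$ is supported in exactly one run.

Suppose a bounded run $I$ contains $k$ level-$i$ knots and $\nu$ free ends, and let $p$ be the level-$i$ degree. Then $I$ supports $(k-p)_+-\nu$ splines of type $D$ and $(k-p-1)_+$ of type $B$. Hence
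$$\sum_{\operatorname{supp}\tau\subset I}\epsilon(\tau)=\mathbf 1[I\text{ is }i\text{-long}]-\nu .$$
A run covering the whole periodic direction contributes $0$ at both levels. Therefore
$$\chi_{\ell+1,j}-\chi_{\ell,j}=\sum_{I\text{ critical}}\ \ \sum_{\sigma:\ I\text{ is a run of }\sigma}\epsilon(\sigma).\tag{5}$$

*Step 2: switches.* Fix a critical $I$. A *switch* is a pair of full rows $r_-<r_+$ with walls on opposite sides, such that all rows between them are full and have no wall. Its *gap* $J$ is the closed interval from the top of $r_-$ to the bottom of $r_+$. No row has both walls, so the switches correspond exactly to the corner blocks with core $I\times J$.

Say that $\sigma$ *meets* a row if its support overlaps that row in positive length. Then $I$ is a run of $\sigma$ exactly when all rows met by $\sigma$ are full and both kinds of wall occur among them. In that case $\sigma$ meets both rows of some switch. Equivalently, the gap of that switch lies in the interior of $\operatorname{supp}\sigma$.

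This switch is unique. Otherwise $\sigma$ would meet three rows whose walls alternate. By Lemma 5, the middle row lies in an $\ell$-window containing neither outer row. That window would lie in the interior of $\operatorname{supp}\sigma$, contradicting (A).

Conversely, suppose the gap $J$ of a switch lies in the interior of $\operatorname{supp}\sigma$. Lemma 5 gives $\ell$-windows $J_\pm\supset r_\pm$, made of full rows, with $r_\mp\not\subset J_\pm$. Thus the top of $J_-$ and the bottom of $J_+$ belong to $J$. By (A), the support of $\sigma$ extends neither below $J_-$ nor above $J_+$. So all rows met by $\sigma$ are full, and $I$ is a run of $\sigma$.

The inner sum in (5) therefore equals
$$\sum_{\text{switches}}\ \ \sum_{\sigma:\ J\subset\operatorname{int}\operatorname{supp}\sigma}\epsilon(\sigma).$$

*Step 3: the contribution of one switch.* Let $t_{s+1},\dots,t_{s+k}$ be the level-$j$ knots in $J$, and now let $p$ be the level-$j$ degree in $y$. The interior of $\operatorname{supp}D_n$ contains $J$ exactly when $s+k+1-p\le n\le s$. For $B_n$ the condition is $s+k-p\le n\le s$.

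All these splines exist. Indeed, $J_-$ and $J_+$ each contain at least $p+1$ level-$j$ knots, so the knots $t_{s+k-p}$ and $t_{s+p+1}$ exist.

The switch thus contributes $(p-k)_+-(p+1-k)_+$. This equals $-1$ if $J$ is $j$-short and $0$ otherwise. This proves (4).

*Step 4: conclusion.* The proof of (4) applies equally with $x$ and $y$ exchanged. So:

* $\chi_{\ell,\ell}-\chi_{\ell+1,\ell}$ counts the corner blocks in which $I$ is critical and $J$ is $\ell$-short;
* $\chi_{\ell+1,\ell}-\chi_{\ell+1,\ell+1}$ counts those in which $J$ is critical and $I$ is $(\ell+1)$-short.

These two classes partition the necks. ∎

*Proof of Theorem 1.* Closed 0-forms are constant. Nonzero constants belong to $W^0$ exactly in the natural case. This determines $H^0$.

By Lemma 4 and repeated use of Lemma 6, $W^2=Z_0^2+dW^1$. By (B), $dZ^1_0$ contains every element of $Z_0^2$ with integral zero. In the natural case, (1) at a free end shows that it also contains a form of integral one, so $H^2=0$. In the essential case every element of $dW^1$ has integral zero, so $\dim H^2=1$.

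Next, $\chi(E_0\oplus Z_0)=1$. On the disk the periodic factor gives $\chi(Z_0)=0$, and $E_0$ contributes $3-2$. On the square, Step 1 above gives $\chi(Z_0)=(\pm1)^2$.

Counting active B-spline forms, Lemmas 4 and 7 give
$$\chi(W)=1+\sum_{\ell<L}\big[\chi(Z_{\ell+1}(\Omega_{\ell+1}))-\chi(Z_\ell(\Omega_{\ell+1}))\big]=1-N.$$
Since $\dim H^0+\dim H^2=1$, we obtain $\dim H^1=N$. ∎

## 6. Proof of Theorem 2(a)

Iterating a norm estimate from level to level would give a bound $C^L$. We avoid this by moving each coefficient along its chain of parents, which conserves mass. A similar use of trees for the continuous divergence equation appears in [LG].

### Weights

Put $w=y$ on the disk and $w=1$ on the square. The matrix $[\partial_xF/w,\ \partial_yF]$ and its inverse are bounded. Hence, with integrals over $\Omega_0$,
$$\|a\,dx+b\,dy\|^2\simeq\int\Big(\frac{a^2}{w}+b^2w\Big),\qquad\|f\,dx\wedge dy\|^2\simeq\int\frac{f^2}{w}.\tag{6}$$
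We identify a 2-form with its coefficient function.

The measure $d\mu=w\,dx\,dy$ is doubling on $\Omega_0$. Its uncentred Hardy–Littlewood maximal operator $M$ is therefore bounded on $L^2(\mu)$ [St, Ch. I]. For $f\in W^2$ put $f^*=M(f/w)$. By (6),
$$\int(f^*)^2\,d\mu\le C\|f\|^2.\tag{7}$$

For a level-$\ell$ B-spline 2-form $\beta$, put $w_\beta=\max_{S_\beta}w\ge ch_\ell$. Let $O_\beta\supset S_\beta$ be a ball in $\Omega_0$ of radius $C_1h_\ell$, centred in $S_\beta$. The constant $C_1$ is fixed below.

At each level we can write $w=\sum_\beta m_\beta\beta$, where
$$m_\beta\simeq h_\ell^2w_\beta\simeq\mu(Q)\simeq\mu(O_\beta)\quad\text{for every level-}\ell\text{ cell }Q\subset S_\beta.\tag{8}$$
For $w=1$ this is the partition of unity. For $w=y$, the coefficient acquires as a factor the Greville abscissa $(t_{i+1}+\dots+t_{i+p-1})/(p-1)$ of the radial spline $D_i$. The one spline of degree $p-1$ omitted at the pole has abscissa zero. For all the others $t_{i+p-1}>0$, because $0$ has multiplicity $p-1$. Their abscissae are thus comparable to $t_{i+p}=w_\beta$. The remaining comparisons in (8) follow from (Q).

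### A coefficient bound without grading

Write $f=\sum c_\beta\beta$ in the active basis. Set $c_\beta=0$ for all other $\beta$.

**Lemma 8.** We have $|c_\beta|\le Cm_\beta\inf_{S_\beta}f^*$.

*Proof.* Let $s_\ell\in Z^2_\ell$ be the sum of the terms of level at most $\ell$. Expand it at level $\ell$ as $s_\ell=\sum a_\beta m_\beta\beta$.

For $\alpha$ of level $\ell-1$ we have $m_\alpha\alpha=\sum_\beta r_{\beta\alpha}m_\beta\beta$. Here $r_{\beta\alpha}\ge0$, and $r_{\beta\alpha}=0$ unless $S_\beta\subset S_\alpha$. Comparing the two expansions of $w$ gives $\sum_\alpha r_{\beta\alpha}=1$. Moreover,
$$a_\beta=\sum_\alpha r_{\beta\alpha}a_\alpha+c_\beta/m_\beta,\tag{9}$$
where the sum is empty at level 0. We prove by induction on the level that
$$|a_\beta|\le C_0\inf_{S_\beta}f^*.\tag{10}$$

Suppose first that $S_\beta\not\subset\Omega_{\ell+1}$. Choose a level-$\ell$ cell $Q\subset S_\beta$ that is not in $\Omega_{\ell+1}$. Then $s_\ell=f$ in the interior of $Q$. Under (Q), the de Boor–Fix formula and polynomial inverse estimates give
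$$|a_\beta|m_\beta\le C\int_Q|f|\le C\int_{O_\beta}|f/w|\,d\mu\le C\mu(O_\beta)\inf_{S_\beta}f^*.$$
By (8), this proves (10) with a fixed $C_0$, without using the induction hypothesis.

Suppose next that $S_\beta\subset\Omega_{\ell+1}$. Then $c_\beta=0$. By (9), $a_\beta$ is either zero or a convex combination of numbers $a_\alpha$ with $S_\alpha\supset S_\beta$. So (10) holds with the same $C_0$.

The lemma follows from (9) and (10). ∎

The convexity step is related to the sup-norm stability argument for truncated bases in [GJS].

For each active $\beta$ of level $\ell$, choose a level-$\ell$ cell $Q_\beta\subset S_\beta$ that is not in $\Omega_{\ell+1}$. It lies in $\Omega_\ell$. Distinct cells of this kind have disjoint interiors, even across levels, and each is chosen at most $C$ times. Lemma 8 and (8) give
$$|c_\beta|\le C\int_{Q_\beta}f^*\,d\mu .\tag{11}$$

### The right inverse

Let $\mathcal T_\ell$ be the set of level-$\ell$ B-spline 2-forms supported in $\Omega_\ell$. Fix the choices in Lemma 6. They give maps $\pi:\mathcal T_\ell\to\mathcal T_{\ell-1}$ and make the disjoint union of the $\mathcal T_\ell$ a forest.

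Let $A_\beta$ be the sum of $c_\alpha$ over all descendants $\alpha$ of $\beta$, including $\beta$ itself. Define
$$f_\ell=\sum_{\beta\in\mathcal T_\ell}c_\beta\beta,\qquad g_\ell=\sum_{\beta\in\mathcal T_\ell}A_\beta\beta,\qquad K_\ell f=\sum_{\beta\in\mathcal T_\ell}A_\beta v_\beta\quad(\ell\ge1).$$
Since $A_\alpha=c_\alpha+\sum_{\pi\beta=\alpha}A_\beta$, we have $dK_\ell f=g_\ell-g_{\ell-1}+f_{\ell-1}$. Also $g_L=f_L$. Summing gives
$$d\sum_{\ell=1}^LK_\ell f=f-g_0.\tag{12}$$

We have $\sum_{j\ge\ell}h_j\le Ch_\ell$. By Lemma 6 we can therefore fix $C_1$ so that $O_\beta$ contains $\operatorname{supp}v_\beta$ and the supports of all descendants of $\beta$. Summing (11) over the descendants and applying the Cauchy–Schwarz inequality gives
$$|A_\beta|^2\le C\Big(\int_{O_\beta}f^*\,d\mu\Big)^2\le Ch_\ell^2w_\beta\int_{O_\beta}(f^*)^2\,d\mu.\tag{13}$$

We also have
$$\|v_\beta\|^2\le C/w_\beta.\tag{14}$$
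To see this, let $e$ be the coefficient function of a B-spline 1-form occurring in $v_\beta$. Then $|e|\le C/h_\ell$, and its support has area at most $Ch_\ell^2$. This proves (14) on the square.

On the disk the radial factor of $e$ vanishes at $y=0$. Markov's inequality on the first span gives $|e|\le Ch_\ell^{-1}\min(1,y/h_\ell)$. On the support of $e$ we therefore have
$$\frac{e^2}{y}\le\frac{C}{h_\ell^2\max(y,h_\ell)}\le\frac{C}{h_\ell^2w_\beta}.$$
Since $y\le1/y$, estimate (14) follows from (6).

The balls $O_\beta$ of one level have bounded overlap. So (7), (13) and (14) give
$$\|K_\ell f\|^2\le C\sum_{\beta\in\mathcal T_\ell}|A_\beta|^2\|v_\beta\|^2\le Ch_\ell^2\|f\|^2 .$$

Finally, let $f\in dW^1$. Then $g_0\in dZ_0^1$. In the natural case this holds because $dZ_0^1=Z_0^2$. In the essential case it holds because $g_0$ has integral zero by (12). By (13), $\|g_0\|\le C\|f\|$.

Define $K_0f$ by applying to $g_0$ a fixed linear right inverse of the finite-dimensional map $d:Z^1_0\to dZ^1_0$. Then $\|K_0f\|\le C\|f\|$, and $dKf=f$ by (12). ∎

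## 7. Proof of Theorem 2(b) and (c)

We use three standard properties of the continuous complex on $G$ [AFW]: the Poincaré inequalities hold, closed forms in $V^1$ are exact, and $X=V^1\cap(dV^0)^\perp$ embeds compactly in $L^2$.

### Commuting projections

Let $P_1$ and $P_2$ be the $L^2$-orthogonal projections onto $dW^0$ and $dW^1$. In the natural case put $\Pi^2=P_2$. In the essential case fix a level-0 B-spline 2-form $\beta_0$ and put
$$\Pi^2f=P_2(f-\bar f\beta_0)+\bar f\beta_0,\qquad\bar f=\textstyle\int f .$$
By the description of $dW^1$ in Section 5, $\Pi^2$ is a uniformly bounded projection onto $W^2$. In both cases $\Pi^2du=P_2du$ for $u\in V^1$.

Define $\Pi^0\phi\in W^0$ by $d\Pi^0\phi=P_1d\phi$. In the natural case, require also that it has the same mean as $\phi$. By the Poincaré inequality, $\Pi^0$ is a uniformly bounded projection.

Finally put
$$\Pi^1u=KP_2du+P_1(u-KP_2du).$$
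Then $d\Pi^1u=\Pi^2du$ and $\Pi^1d\phi=d\Pi^0\phi$. Part (a) bounds $\Pi^1$ uniformly in the graph norm. If $N=0$ and $u\in W^1$, the closed form $u-Kdu$ lies in $dW^0$ by Theorem 1. Hence $\Pi^1u=u$.

Conversely, suppose commuting projections exist. A closed $u\in W^1$ equals $d\phi$ for some $\phi\in V^0$, so $u=\Pi^1d\phi=d\Pi^0\phi$. Thus $N=\dim H^1(W)=0$. This proves (b). ∎

### Spectra

**Lemma 9.** For $k=0,1$, the union of the spaces $Z^k_\ell$ is dense in $V^k$.

*Proof.* Smooth forms, compactly supported in the essential case, are dense in $V^k$. On the disk, take logarithmic cut-offs $0\le\eta_n\le1$ that vanish near the pole, with $\eta_n\to1$ almost everywhere and $\|d\eta_n\|\to0$. Then $\eta_nu\to u$ in $V^k$ for smooth $u$. So it suffices to approximate forms that vanish near the pole.

Away from the pole, the physical and parametric graph norms are equivalent. We may thus consider smooth parametric forms that vanish near the pole and near any essential boundary. Apply local tensor-product quasi-interpolants to their components. These converge in $L^2$, together with their first derivatives in the directions with $B$-type factors. No other derivatives occur in $d$. By locality, the approximants belong to $Z^k_\ell$ for large $\ell$, and their supports stay away from the pole. ∎

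Take any sequence of hierarchies satisfying (S) and $\Omega_{m_n}=\Omega_0$, where $m_n\to\infty$. Denote their complexes by $W_n$. Then $Z_{m_n}\subset W_n$. Let $X_n$ be the $L^2$-orthogonal complement of $\ker d$ in $W_n^1$.

The next lemma is Kikuchi's discrete compactness property. The passage from it to spectral convergence is classical [B], and we include it because $H^1(W_n)$ need not vanish.

**Lemma 10.** If $u_n\in X_n$ and $\|du_n\|$ is bounded, then a subsequence converges strongly in $L^2$ and weakly in $V^1$ to an element of $X$.

*Proof.* Put $z_n=Kdu_n$, where $K$ is the right inverse for $W_n$. The form $u_n-z_n\in W_n^1$ is closed, so
$$\|u_n\|^2=(u_n,z_n),\qquad\|u_n\|\le C\|du_n\|.\tag{15}$$

By (a), for every $j$ the sequence $(z_n)$ lies within distance $O(q^j)$ of a bounded subset of the finite-dimensional space $Z^1_j$. It is therefore precompact in $L^2$.

Pass to a subsequence with $z_n\to z$ in $L^2$, and with $u_n\rightharpoonup u$ and $z_n\rightharpoonup z$ in $V^1$. Then $dz=du$. Since $u_n\perp dW_n^0$, Lemma 9 gives $u\in X$. Hence $\|u_n\|^2\to(u,z)=\|u\|^2$, and $u_n\to u$ in $L^2$. ∎

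For a 1-form $g\in L^2$, define $Tg\in X$ by $(dTg,dv)=(g,v)$ for all $v\in X$. Define $T_n$ in the same way using $X_n$. These operators are compact and self-adjoint. Their nonzero eigenvalues are $1/\lambda_i$ and $1/\lambda_i(W_n)$. We show that $\|T_n-T\|\to0$.

Suppose not. After passing to a subsequence, there are $g_n\rightharpoonup g$ with $\|g_n\|\le1$ and $\|(T_n-T)g_n\|\ge\delta>0$. By (15) and Lemma 10, we may assume that $u_n=T_ng_n$ converges to some $u\in X$, strongly in $L^2$ and weakly in $V^1$.

Let $v\in X$. By Lemma 9 there are $\tilde v_n\in W^1_n$ converging to $v$ in $V^1$. Let $v_n$ be their orthogonal projections onto $X_n$. Then $dv_n=d\tilde v_n\to dv$. Since $d$ is injective on $X$, Lemma 10 gives $v_n\to v$ in $L^2$.

Passing to the limit in $(du_n,dv_n)=(g_n,v_n)$ shows that $u=Tg$. Also $Tg_n\to Tg$, because $T$ is compact. This is a contradiction.

Norm convergence of compact self-adjoint operators implies convergence of their nonzero eigenvalues, with multiplicity, and of the eigenspaces. The sequence of hierarchies was arbitrary, so the convergence is uniform. This proves (c). ∎

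## 8. Proof of Theorem 3

Let $h\simeq2^{-L}$ be the radial span length at level $L-1$, and let $p$ be the radial degree. Let $I_1,I_2$ be the supports of two angular splines $B_i$ of level $L-1$, separated by one span. Put
$$\Omega_1=\dots=\Omega_{L-1}=\Omega_0,\qquad\Omega_L=(I_1\cup I_2)\times[0,3h].$$
For large $L$, the set $\Omega_L$ consists of two disjoint rectangular 0-form supports. There are no corner blocks, so $N=0$.

Choose angular level-$L$ splines $D^{(1)},D^{(2)}$ supported in $I_1,I_2$. By (1), $D^{(1)}-D^{(2)}=g'$ for a spline $g$ with $|g|\le1$ and support of length $O(h)$.

Let $\psi$ be the first radial $D$-spline of level $L$. Its knots are $0$ repeated $p-1$ times, $h/2$ and $h$. Thus $\psi(y)=h^{-1}\Psi(y/h)$ for a fixed function $\Psi$ that is not a polynomial on $(0,1)$.

Put $u=g(x)\psi(y)\,dy\in V^1$. Using (6),
$$\|u\|^2\le Ch,\qquad du=(D^{(1)}-D^{(2)})\psi\,dx\wedge dy\in W^2 .$$
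Let $\Pi^1u=a\,dx+b\,dy$. Since $d\Pi^1u=\Pi^2du=du$, we have
$$\partial_xb-\partial_ya=(D^{(1)}-D^{(2)})\psi.\tag{16}$$

Choose $\Phi\in C_c^\infty(0,1)$ orthogonal to the polynomials of degree at most $p$, with $\int\Phi\Psi=1$. Put $\varphi(y)=\Phi(y/h)$. Multiply (16) by $\varphi$ and integrate over $I_1\times[0,h]$.

The level-$L$ terms of $b$ are continuous in $x$ and supported in $\Omega_L$, so they vanish at both endpoints of $I_1$. At these endpoints $b$ is therefore a polynomial in $y\in(0,h)$ of degree less than $p$. The term $\partial_xb$ thus contributes zero, and
$$1=\int_{I_1\times[0,h]}a\varphi'\le\Big(\int\frac{a^2}{y}\Big)^{1/2}\Big(\int_{I_1\times[0,h]}y\,(\varphi')^2\Big)^{1/2}\le Ch^{1/2}\|\Pi^1u\|.$$
Hence $\|\Pi^1u\|\ge ch^{-1}\|u\|$. ∎

## 9. Hierarchies without (S)

For an arbitrary hierarchy the cohomology is still combinatorial, though the description is no longer local.

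Form a graph $\Gamma$ on the disjoint union of the sets $\mathcal T_\ell$, with two kinds of edge:

* join two elements of $\mathcal T_\ell$ if they are neighbours in the level-$\ell$ grid;
* if $\beta\in\mathcal T_\ell$ and $S_\beta\subset\Omega_{\ell+1}$, join $\beta$ to all elements of $\mathcal T_{\ell+1}$ supported in $S_\beta$.

Call a vertex *grounded* if one of its factors is the outermost $D_i$ at a free end.

**Proposition 11.** For every hierarchy, $H^0(W)$ is as in Theorem 1, and $\dim H^2(W)$ is the number of components of $\Gamma$ with no grounded vertex. If $n_k$ is the number of active $k$-forms, then
$$\dim H^1(W)=\dim H^0(W)+\dim H^2(W)-n_0+n_1-n_2 .$$

*Proof.* The level spaces are nested and their bases are locally linearly independent. For the polar forms, local independence holds because $\gamma$ is not straight on any span; see also [CTV, Theorem 3.2]. By [GJS], the active forms are a basis of the span of all level-$\ell$ basis forms supported in $\Omega_\ell$, $0\le\ell\le L$. This span is a complex that contains the level-0 complex. This gives the claim about $H^0$.

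The space $W^2$ is generated by the vertices of $\Gamma$. Its relations are generated by the refinement equations of the inactive vertices, since these reduce every vertex to active ones.

By (1) and (3), $dW^1$ is spanned by the grounded vertices and the differences of grid neighbours. Each refinement equation expresses a vertex as a convex combination of vertices of the next level. By (B), those vertices are connected within that level.

The dual of $W^2/dW^1$ therefore consists of the functions on $\Gamma$ that are constant on components and vanish at grounded vertices. This determines $H^2$. The last formula is the Euler characteristic identity. ∎

**Scope.** All results here are two-dimensional. Theorem 2(c) is asymptotic: it does not exclude spurious positive eigenvalues on a fixed mesh with necks, but shows that they leave every bounded interval as $m\to\infty$. We do not address $L^2$-bounded projections on graded meshes of the square.

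## References

[AFW] D. N. Arnold, R. S. Falk, R. Winther, Finite element exterior calculus: from Hodge theory to numerical stability, *Bull. Amer. Math. Soc.* 47 (2010), 281–354.

[B] D. Boffi, Finite element approximation of eigenvalue problems, *Acta Numer.* 19 (2010), 1–120.

[CSTV] D. C. Cabanas, K. M. Shepherd, D. Toshniwal, R. Vázquez, Construction of exact refinements for the two-dimensional hierarchical B-spline de Rham complex, arXiv:2502.19542.

[CT] D. C. Cabanas, D. Toshniwal, Locally refinable discrete BGG spline complexes, arXiv:2612.15234.

[CTV] D. C. Cabanas, D. Toshniwal, R. Vázquez, Adaptively-refinable polar-spline discrete differential forms: hierarchical construction, exactness, and applications, arXiv:2609.03461.

[dB] C. de Boor, *A Practical Guide to Splines*, Springer, 1978.

[DGT] K. Dijkstra, C. Giannelli, D. Toshniwal, Macro-element refinement schemes for THB-splines: applications to Bézier projection and structure-preserving discretizations, *Comput. Methods Appl. Mech. Engrg.* 452 (2026), 118707.

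[ESSTV] J. A. Evans, M. A. Scott, K. M. Shepherd, D. C. Thomas, R. Vázquez, Hierarchical B-spline complexes of discrete differential forms, *IMA J. Numer. Anal.* 40 (2020), 422–473.

[GJS] C. Giannelli, B. Jüttler, H. Speleers, Strongly stable bases for adaptively refined multilevel spline spaces, *Adv. Comput. Math.* 40 (2014), 459–490.

[GPC] Y. Güçlü, F. Patrizi, M. Campos Pinto, A broken-FEEC framework for structure-preserving discretizations of polar domains with tensor-product splines, arXiv:2505.15996.

[LG] F. López García, A decomposition technique for integrable functions with applications to the divergence problem, arXiv:1308.4346.

[R] R. A. Remmerswaal, High-order FEEC discretization on 2D and 3D domains with a disk-like coordinate singularity, arXiv:2611.09292.

[ST] K. Shepherd, D. Toshniwal, Locally-verifiable sufficient conditions for exactness of the hierarchical B-spline discrete de Rham complex in $\mathbb R^n$, *Found. Comput. Math.* (2024), arXiv:2209.01504.

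[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[TH] D. Toshniwal, T. J. R. Hughes, Isogeometric discrete differential forms: non-uniform degrees, Bézier extraction, polar splines and flows on surfaces, *Comput. Methods Appl. Mech. Engrg.* 376 (2021), 113576.
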